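# Optimal decay of Cooper-pair correlations for gauged lattice electrons, and long-range order above four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tada and Koma proved that the Cooper-pair correlation of lattice electrons coupled to a gauge-fixed U(1) field decays exponentially in dimension $D=3$ and by a power law in $D=4$. We find the optimal bounds for their class of models. For the compact field, the correlation is exactly zero. For the quantized noncompact field, the optimal bounds are $e^{-\alpha r/(4\pi\beta)}$ in $D=3$ and $r^{-\alpha/(4\pi^2\beta)}$ in $D=4$. The main result is a matching lower bound for a model with only single-electron hopping and finite-range density interactions. This model has superconducting long-range order for $D\ge5$ and screens the magnetic field exponentially for $D\ge3$.

## 1. Models and results

### 1.1 Models

Let $\Lambda=\{-L,\dots,L\}^D$, $L\geq1$, with open boundary conditions. A $j$-form is a function on the oriented $j$-dimensional faces of $\Lambda$. Let $d$ be the exterior derivative, with $(d\theta)_{xy}=\theta_x-\theta_y$, and let $\delta$ be its adjoint. On a box, $\ker\delta=\operatorname{im}\delta$ in positive degrees, for any coefficient group. On functions put $\Delta=\delta d$, and let $\Delta^{-1}$ be its inverse on functions of mean zero.

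Following [TK], the spin-½ electrons have the Hamiltonian
$$H(A)=\sum_{x\sim y}e^{iA_{xy}}c_x^\dagger t_{xy}c_y+\sum_{X\subset\Lambda}\Phi_X. \tag{1}$$
The $t_{xy}=t_{yx}^*$ are $2\times2$ matrices. Each $\Phi_X$ is a real function of the occupation numbers in $X$. These terms are uniformly bounded, have finite range, and include the chemical potential.

The **compact model** has classical fields $A_e\in\mathbb R/2\pi\mathbb Z$ and
$$\mathcal H=H(A)-\kappa\sum_p\cos(dA)_p-\frac1\alpha\sum_x\cos(\delta A)_x .$$
The **noncompact model** has quantized fields $A_e\in\mathbb R$ and
$$\mathcal H=H(A)-\frac1{2g_{\rm e}}\sum_e\frac{\partial^2}{\partial A_e^2}+\mathcal V(A),\qquad \mathcal V(A)=\frac{\|dA\|^2}{2g_{\rm m}}+\frac{\|\delta A\|^2}{\alpha}.$$
We also allow $g_{\rm e}=\infty$, meaning a classical noncompact field.

Fix $w\in\mathbb Z^D$. For $u\ne v$ let $r=|u-v|$, and at inverse temperature $\beta$ let
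$$G_\Lambda(u,v)=\langle c_{u\uparrow}^\dagger c_{u+w,\downarrow}^\dagger c_{v+w,\downarrow}c_{v\uparrow}\rangle_\Lambda .$$
The charge of this observable is $\rho=1_u+1_{u+w}-1_v-1_{v+w}\neq0$.

### 1.2 Previous results

To my knowledge, the best results for these models are those of Tada and Koma [TK]. For both models they prove, in infinite volume,
$$|G|\le Ce^{-cr}\quad(D=3),\qquad |G|\le Cr^{-c}\quad(D=4),$$
and they state an exponential bound for $D=2$. In the noncompact case $c$ is an unspecified multiple of $\alpha/\beta$. They give no lower bound and no result for $D\ge5$. They leave open the significance of the power law and the Meissner effect.

For classical scalar Higgs fields more is known. Kennedy and King [KK] proved long-range order in Landau gauge for $D\geq 3$; see also [BN2]. Exponential screening is proved in [BBIJ, CY]. Borgs and Nill [BN1] showed that Gribov copies force charged correlations to vanish, and [TK] imposed open boundary conditions in order to avoid this.

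For electrons, Koma [K1] proved long-range order by reflection positivity in a model with an explicit pair-hopping term, which is not of the form (1). He treated its ground states with a classical gauge field in [K2]. The critical dimension four also appears in the Mermin–Wagner theorem for dipole symmetry [FSW].

### 1.3 New results

**Theorem 1 (compact field).** For $D\ge3$ and all values of the parameters, $G_\Lambda(u,v)=0$ for all $u\ne v$, in every finite volume. The same holds for $D=2$ if $\rho$ vanishes at the four corners of $\Lambda$.

For the noncompact model define
$$\mathcal E_\Lambda(u,v)=\exp\Big(-\frac{\alpha}{4\beta}\|\Delta^{-1}\rho\|^2\Big).$$

**Theorem 2 (upper bound).** Every noncompact model satisfies $|G_\Lambda|\le\mathcal E_\Lambda$. The limit $\mathcal E=\lim_{L\to\infty}\mathcal E_\Lambda$ exists and is zero for $D=2$. Up to factors bounded above and below uniformly in $u\neq v$,
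$$\mathcal E\asymp e^{-\alpha r/(4\pi\beta)}\ \ (D=3),\qquad \mathcal E\asymp r^{-\alpha/(4\pi^2\beta)}\ \ (D=4),\qquad \mathcal E\asymp1\ \ (D\ge5).$$

**Theorem 3 (matching lower bound; main result).** Let $D\ge3$ and $w=0$, and let $g_{\rm m}/\beta$ be sufficiently small, depending only on $D$. There exist an odd integer $\ell$, a constant $c>0$, and a Hamiltonian (1) with constant spin-independent hopping and periodic $\Phi$, with the following property.

For every $\alpha>0$ there is $g_0<\infty$ such that, for all $g_{\rm e}\in[g_0,\infty]$ and all $L$ with $\ell\mid 2L+1$:

**(a)** For all distinct $u,v\in\Lambda$ in the sublattice $(\frac{\ell-1}2,0,\dots,0)+\ell\mathbb Z^D$,
$$c\,\mathcal E_\Lambda(u,v)\le|G_\Lambda(u,v)|\le\mathcal E_\Lambda(u,v).$$

**(b)** The truncated Duhamel correlation of the magnetic fluxes $(dA)_p$ and $(dA)_{p'}$ has modulus at most $c^{-1}e^{-c\operatorname{dist}(p,p')}$.

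So, for every $\alpha$ and $\beta$, the rate in $D=3$ and the exponent in $D=4$ are optimal for the class of [TK]. The restriction $D\le4$ is also optimal, since (a) gives long-range order for $D\ge5$. Taking $g_{\rm e}=\infty$ and $\alpha\to0$ gives long-range order in Coulomb gauge for every $D\ge3$. Part (b) is the Meissner effect in the form of static magnetic screening.

The interaction in Theorem 3 is built for the purpose. It is many-body and has a large finite range. No lower bound is claimed for the ordinary attractive Hubbard model.

Theorems 1 and 2 are short. The first uses the mechanism of [BN1], and its point is that open boundaries do not remove the Gribov copies. The inequality in the second is the optimized form of the one in [TK, §5]. Sections 4–7 prove Theorem 3.

## 2. Proof of Theorem 1

Let $O$ be the observable in $G_\Lambda$, and let $n_x$ be the electron number at $x$. Conjugation by $e^{i(\theta,n)}$ acts as
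$$H(A)\mapsto H(A+d\theta),\qquad O\mapsto e^{i(\theta,\rho)}O. \tag{2}$$
Take $\theta=2\pi\Delta^{-1}(1_x-1_y)$. The shift $A\mapsto A+d\theta$ fixes $dA$ and changes $\delta A$ by multiples of $2\pi$. Hence
$$G_\Lambda=e^{2\pi i(f_x-f_y)}G_\Lambda,\qquad f=\Delta^{-1}\rho .$$

Suppose $G_\Lambda\ne0$. Then all differences $f_x-f_y$ are integers. Let $S$ be the set where $f$ is maximal. It is a proper subset of $\Lambda$ because $\rho\ne0$. Its edge boundary satisfies
$$|\partial S|\le\sum_{x\in S,\ y\notin S,\ x\sim y}(f_x-f_y)=\sum_{x\in S}\rho_x\le2 .$$
Each edge of $\partial S$ lies in at least $D-1$ plaquettes. Each of these contains a further edge of $\partial S$, and these edges are distinct. So $|\partial S|\ge D$, a contradiction for $D\ge3$.

For $D=2$, the set $\partial S$ must consist of two edges of one plaquette, neither of which lies in another plaquette. So $S$ or its complement is a corner, and $\rho=\pm2$ there. This was excluded. ∎

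## 3. The current representation and Theorem 2

From now on $\beta=1$. The general case follows on replacing $(H,g_{\rm e},g_{\rm m},\alpha)$ by $(\beta H,g_{\rm e}/\beta,g_{\rm m}/\beta,\alpha/\beta)$. Put $\gamma=4g_{\rm m}$.

In the Feynman–Kac formula write $A(t)=a+\tilde A(t)$, where $a$ is the time average. The $\tilde A_e$ are independent Brownian bridges with variance parameter $1/g_{\rm e}$, with their time averages subtracted. For an electron observable $O$ put
$$\mathcal T_O(a)=\mathbb E_{\tilde A}\Big[e^{-\int_0^1\mathcal V(\tilde A)dt}\operatorname{Tr}\Big(O\operatorname{Texp}\Big(-\int_0^1H(a+\tilde A(t))\,dt\Big)\Big)\Big],$$
$$Z_O(j)=\int e^{-\mathcal V(a)+i(j,a)}\,\mathcal T_O(a)\,da .$$
Since $\mathcal V$ is quadratic, there is no cross term between $a$ and $\tilde A$. Feynman–Kac and dominated convergence give
$$\frac{Z_O(j)}{Z_1(0)}=\lim_{n\to\infty}\frac{\operatorname{Tr}\,O\,(e^{-\mathcal H/n}e^{i(j,A)/n})^n}{\operatorname{Tr}e^{-\mathcal H}} .$$
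By Hölder's inequality for Schatten norms, $|Z_O(j)|\le\|O\|Z_1(0)$. For $g_{\rm e}=\infty$ we have $\tilde A=0$, and this bound is immediate.

Expand the smooth periodic function $\mathcal T_O$ as
$$\mathcal T_O(a)=\sum_JW_O(J)e^{2i(J,a)} .$$
The current $J$ is a 1-form with values in $\frac12\mathbb Z$, measured in units of the pair charge. If $O$ has charge $\rho$, then by (2) only currents with $\delta J=q:=-\rho/2$ occur. For $O=1$ we have $q=0$.

For a real 1-form $h$ with $\delta h=q$, define
$$\Xi_O(h)=\sum_{\delta J=q}W_O(J)\,e^{-\frac\gamma2\|J-h\|_*^2},\qquad \|k\|_*=\min\{\|\sigma\|:\delta\sigma=k\}.$$
Every $J$ in this sum has the same gradient part $h_0=d\Delta^{-1}q$. The Gaussian integral over $a$ therefore gives, with one common constant,
$$Z_O(-2h)=\text{const}\cdot\Xi_O(h),\qquad Z_O(0)=\text{const}\cdot e^{-\alpha\|\Delta^{-1}q\|^2}\,\Xi_O(h_0). \tag{3}$$
Hence
$$\langle O\rangle_\Lambda=\mathcal E_\Lambda\,\frac{\Xi_O(h_0)}{\Xi_1(0)},\qquad \Big|\frac{\Xi_O(h_0)}{\Xi_1(0)}\Big|\le\|O\|. \tag{4}$$
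This proves $|G_\Lambda|\le\mathcal E_\Lambda$. The ratio in (4) is the analogue of the order parameter of [KK].

It remains to evaluate $\mathcal E$. The normalized eigenfunctions $e_k$ of $\Delta$ are products of cosines, indexed by $k\in\frac\pi{2L+1}\{0,\dots,2L\}^D$. The eigenvalues are $\varepsilon(k)=2\sum_i(1-\cos k_i)\asymp|k|^2$. We have $|e_k(x)|^2\le2^D/|\Lambda|$, so for $D\ge3$
$$\|h_0\|^2=(q,\Delta^{-1}q)\le C_D\quad\text{uniformly in }L,u,v. \tag{5}$$

The spectral measures of $\Delta$ in the vector $\rho$ converge weakly as $L\to\infty$, because each moment is eventually constant. Also $|(e_k,\rho)|^2\le C_\rho|k|^2/|\Lambda|$. For $D\ge3$, the modes with $|k|\le\eta$ therefore contribute $O(\eta^{D-2})$ to $\|\Delta^{-1}\rho\|^2$, uniformly in $L$. It follows that
$$\|\Delta^{-1}\rho\|^2\to\int_{[-\pi,\pi]^D}\frac{2|1+e^{ik\cdot w}|^2\,(1-\cos k\cdot(u-v))}{\varepsilon(k)^2}\,\frac{dk}{(2\pi)^D}.$$
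For $D=2$ the integral is infinite, and the limit holds by lower semicontinuity.

For $D\ge3$ use $2|1+e^{ik\cdot w}|^2\varepsilon(k)^{-2}=8|k|^{-4}+O(|k|^{-2})$. In polar coordinates, the integral is then $r/\pi+O(1)$ for $D=3$, $\pi^{-2}\log r+O(1)$ for $D=4$, and $O(1)$ for $D\ge5$. ∎

## 4. The model of Theorem 3

By (4), we must bound $|\Xi_O(h_0)/\Xi_1(0)|$ from below. We build an array of Josephson-coupled grains for which $W_O(J)$ is, locally, almost constant on typical integer currents. The magnetic weight then makes the currents weakly dependent. A cluster expansion bounds the logarithm of the ratio by $C+C\|h_0\|^2$, and (5) finishes the proof. Expanding in the screened phase is the strategy used for scalar fields in [BBIJ, KK].

Let $\ell$ be the least odd integer with $\ell\ge\gamma^{-2}$, and let $M=\ell^D$. Tile $\Lambda$ by cubic *cells* $Q$ of side $\ell$, centred on $\ell\mathbb Z^D$. We use the following terms.

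- A *junction* is an edge joining two cells.
- A face *touches* a set if one of its vertices is in the set. It is *inside* the set if all its vertices are.
- A face is *owned* by the cell containing its lowest corner.
- Distances between cells are measured in the sup norm, in units of cells. Connectedness refers to distance one. For a union of cells $X$, $|X|$ is the number of cells.

### 4.1 One cell

Let $b_x=c_{x\downarrow}c_{x\uparrow}$. Call an occupation configuration of $Q$ *paired* if no site is singly occupied. Paired configurations are the states $\prod_{x\in\eta}b_x^\dagger|0\rangle$ with $\eta\subset Q$. Let $\Pi_Q$ project onto them, and put $\hat b_x=2\Pi_Qb_x$ for $x\in Q$.

The cell has $n_+=(\ell-2)^D$ interior sites, forming $Q^\circ$, and $n_-=M-n_+$ surface sites. The sites $u,v$ of Theorem 3 are surface sites of different cells. For large $\ell$ we have $N:=n_+-n_-+1\ge M/2$. For $n_-\le|\eta|\le n_+$ put
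$$\psi(\eta)=2^{-n_-/2}\binom{n_+}{|\eta\cap Q^\circ|}^{-1/2}.$$
Its restriction $\psi_n$ to $|\eta|=n$ is a unit vector. Let $P$ project onto the span of these $N$ vectors.

For a 1-form $\phi$ on $Q$, define $H_Q^0(\phi)$ on the paired sector with $n\in[n_-,n_+]$ pairs by
$$\langle\psi f,H^0_Q(\phi)\,\psi f\rangle=\binom{M-2}{n-1}^{-1}\sum_{\text{edges }xy\text{ inside }Q}\ \sum_{\substack{|\eta|=n-1\\ x,y\notin\eta}}\big|f(\eta\cup x)-e^{i\phi_{xy}}f(\eta\cup y)\big|^2 .$$
On all other configurations set $H_Q^0=1$.

Fix a spanning tree of $Q$. Let $\phi^T$ denote the divergence-free part of $\phi$ on the graph $Q$.

**Lemma 4.**

1. For a surface site $x$, the operator $P\hat b_xP=2Pb_xP$ is the shift $\psi_n\mapsto\psi_{n-1}$, with $\psi_{n_-}\mapsto0$.
2. For $t>0$, $\ e^{-t\lambda H_Q^0(\phi/\sqrt\lambda)}\to e^{-t\|\phi^T\|^2}P$ as $\lambda\to\infty$.
3. If $\phi$ vanishes on the tree and $\|\phi\|_\infty\le\pi$, then $H_Q^0(\phi)\ge c_\ell\|\phi\|^2$ with $c_\ell>0$.

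*Proof.* Under $\psi_n^2$ the surface occupations are independent fair bits, and $\psi$ does not depend on them. This gives 1.

In each sector the graph of pair moves is connected. So $H_Q^0(0)$ has a simple zero eigenvalue there, with eigenvector $\psi_n$. To expand this eigenvalue we may assume $\phi=\phi^T$, by gauge covariance. The term of $\langle\psi f,H_Q^0(\phi)\psi_n\rangle$ linear in $\phi$ is proportional to
$$\sum_{|\eta|=n}\overline{f(\eta)}\sum_{x\in\eta,\ y\in Q\setminus\eta}\phi_{xy}.$$
This vanishes because $\phi$ is divergence-free. The eigenvalue thus agrees to second order with $\langle\psi_n,H_Q^0(\phi)\psi_n\rangle=\sum_e|1-e^{i\phi_e}|^2$. For general $\phi$ it is $\|\phi^T\|^2+O(\|\phi\|^3)$, in every sector. This gives 2.

The map $\phi\mapsto\phi^T$ is injective on forms vanishing on the tree, so 3 holds near $0$. In every sector a single pair can circle any plaquette. A zero eigenvalue therefore forces $d\phi\equiv0\bmod2\pi$, and hence $\phi=0$. Compactness gives 3. ∎

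### 4.2 Realization by single-electron hopping

We want to approximate the pair Hamiltonian
$$H^{\rm p}(a)=\lambda\sum_QH_Q^0(2a)-M\sum_{\text{junctions }xy}\big(e^{2ia_{xy}}\hat b_x^\dagger\hat b_y+\text{h.c.}\big).$$
We use a finite-depth version of the Schrieffer–Wolff transformation; compare [DFFR]. Let $Y^+$ be the set of cells within distance $r_0$ of $Y$, where $r_0\ge1$ is a suitable constant depending only on $D$.

**Lemma 5.** Given $\ell$, $\lambda$ and $\epsilon'>0$, there is a Hamiltonian (1) with $t_{xy}=-s\mathbb 1$ and periodic $\Phi$, and there are unitaries $\mathcal U(a)$, such that
$$\mathcal U(a)H(a+A')\mathcal U(a)^*=H^{\rm p}(a)+s^2\sum_QU_Q+\sum_QR_Q,\qquad \mathcal U(a)b_x\mathcal U(a)^*=b_x+r_x .$$
Here $U_Q\ge0$ is a function of the configuration of $Q$ that vanishes on paired configurations. The operators $R_Q=R_Q^*$ and $r_x$, $x\in Q$, are even and supported in $Q^+$. They depend periodically on the fields, and only through edges inside $Q^+$. Moreover
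$$\|r_x\|\le\epsilon',\qquad\|R_Q\|\le\epsilon'+4s\sum_{e\text{ owned by }Q}\min(2,|A'_e|).$$

*Proof.* Write the hopping term as $s\sum_eK_e(a)$, and let $K_Q$ be the sum of $K_e$ over the edges owned by $Q$. It suffices to treat $A'=0$, since the conjugate of $s(K_Q(a+A')-K_Q(a))$ can be added to $R_Q$.

*Nonresonance.* Divide the cells into $5^D$ classes by their position modulo 5, and let $U_Q$ depend only on the class. Take its values on unpaired configurations, over all classes, to be positive and rationally independent. Put $U=\sum_QU_Q$. Two configurations that agree outside a block of $5^D$ cells then have equal $U$ exactly when, in each cell, they coincide or are both paired.

For an operator $X$, let $X^{\rm res}$ keep only the matrix elements between configurations of equal $U$. Let $\mathcal S(X)$ have matrix elements $X_{\zeta'\zeta}/(U(\zeta')-U(\zeta))$ when the denominator is nonzero, and zero otherwise. Then
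$$[\mathcal S(X),U]=X^{\rm res}-X.$$
The operator $\mathcal S(X)$ is supported on the same cells as $X$, and it is anti-Hermitian if $X$ is Hermitian. A hop changes the set of singly occupied sites, so $K_e^{\rm res}=0$.

*Two conjugations.* Let $H=s^2U+s\sum_eK_e+\Phi'$, where the diagonal interaction $\Phi'$ is chosen below, independently of $s$. Conjugate successively by the gates $e^{\mathcal S(K_Q)/s}$, one class at a time. Each local term meets boundedly many gates, so Taylor's formula applies with local remainders. The terms of order $s$ cancel. What remains is $s^2U+\Phi'+\sum_QX_Q$ plus local terms of size $O(1/s)$, where
$$X_Q=\tfrac12[\mathcal S(K_Q),K_Q]+\sum_{Q'\text{ before }Q}[\mathcal S(K_{Q'}),K_Q].$$
Each $X_Q$ is supported in a block of $4^D$ cells. A second conjugation, by the gates $e^{\mathcal S(X_Q)/s^2}$, replaces $X_Q$ by $X_Q^{\rm res}$, again up to local terms of size $O(1/s)$. The whole circuit has depth $2\cdot5^D$, which fixes $r_0$.

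*The resonant terms.* Two hops on different edges change the set of singly occupied sites. Hence
$$\sum_QX_Q^{\rm res}=\sum_e\tfrac12[\mathcal S(K_e),K_e]^{\rm res}.$$
Let $\Theta_e$ be the diagonal part of the term for $e=xy$. It does not depend on $a$. An off-diagonal element changes the configuration at both $x$ and $y$, so the cells containing these sites are paired before and after. It therefore moves one pair across $e$. For the move from $y$ to $x$ it equals
$$-e^{2ia_{xy}}\big(U(\mu_1)^{-1}+U(\mu_2)^{-1}\big). \tag{6}$$
Here $\mu_1,\mu_2$ are the two intermediate configurations, and $U$ is summed over the one or two cells involved.

*Matching $H^{\rm p}$.* Give $U_Q$ the value $1/(4M)$ on configurations with exactly one singly occupied site. Then (6) reproduces the junction terms.

For a move inside a cell, $H^{\rm p}$ has an element $-\varpi e^{2ia_{xy}}$ with $\varpi\ge0$. Each $\mu_i$ has exactly two singly occupied sites and determines the move up to reversal. So we may set $U_Q(\mu_i)=2/\varpi$, or a very large value if $\varpi=0$.

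Give the other unpaired configurations any positive values. Then perturb all these values slightly to make them rationally independent. This causes arbitrarily small local errors. Finally put $\Phi'=\lambda\sum_Q\operatorname{diag}H_Q^0-\sum_e\Theta_e$ and take $s$ large. ∎

## 5. A local representation of the magnetic weight

From now on either $O=1$, or $O=4b_u^\dagger b_v$ and $q=1_v-1_u$. We assume $\delta h=q$ and $\|h\|_\infty\le1$. The bound holds for $h_0$, which is a unit electrical current.

Call a rectangular union of cells a *proper box* if all its sides are shorter than the side of $\Lambda$.

**Lemma 6.** Let $B$ be a proper box and $j\in\{1,2\}$. Let $k$ be a $j$-form with values in $\mathbb R$ or $\mathbb R/\mathbb Z$ such that $\delta k=0$ on the faces touching $B$. Then there is a form $k'$ with $\delta k'=k$ on the faces touching $B$. In the real case we can arrange $\|k'\|_\infty\le D\sum|k|$, the sum running over the $j$-faces touching $B$.

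*Proof.* The faces touching $B$ form a quotient chain complex, which is a tensor product of $D$ one-dimensional complexes. In each factor some edge leaves the interval. Let $\mathsf k$ send a site to the path leading to it from outside through that edge. Then $\pi=1-\delta\mathsf k-\mathsf k\delta$ is a chain map that vanishes in degree zero. The product homotopy
$$\mathsf K=\sum_{i=1}^D\pm\,\pi^{\otimes(i-1)}\otimes\mathsf k\otimes1^{\otimes(D-i)}$$
has integer entries bounded by $D$ and satisfies $\delta\mathsf K+\mathsf K\delta=1-\pi^{\otimes D}$. The last term vanishes in degrees below $D$. Since $j<D$, we can take $k'=\mathsf Kk$. ∎

A *loop configuration* is a 1-form $\Gamma$ with values in $\frac12\mathbb Z/\mathbb Z$ and $\delta\Gamma=0$. Since $q$ is integer-valued, $J\bmod1$ is a loop configuration. It records the edges crossed by an odd number of electrons.

Put $\mathsf g(t)=\sqrt{\gamma/2\pi}\,e^{-\gamma t^2/2}$ and $\vartheta(t)=\sum_{m\in\mathbb Z}\mathsf g(t+m)$. Poisson summation gives
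$$|\vartheta(t)-1|\le Ce^{-2\pi^2/\gamma}\qquad(|\operatorname{Im}t|\le1). \tag{7}$$

Define a probability measure $\mathbb P_{\Gamma,h}$ as follows. Choose a real 2-form $\sigma^0$ with $\delta\sigma^0\equiv\Gamma-h\pmod 1$. Let $\xi$ be a 3-form with independent uniform entries in $[0,1]$. Set
$$\sigma=\sigma^0+\delta\xi+m,\qquad J=h+\delta\sigma .$$
Given $\xi$, the integers $m_p$ are independent, and $\sigma_p$ takes each possible value with probability $\mathsf g(\sigma_p)/\vartheta(\sigma_p)$. Then $J\equiv\Gamma\pmod1$ and $\delta J=q$.

The law of $\sigma$ is unchanged if an integer form or a form $\delta\xi'$ is added to $\sigma^0$. So it does not depend on the choice of $\sigma^0$.

**Lemma 7.**

1. With a constant depending only on $\Lambda$ and $\gamma$,
$$\Xi_O(h)=\text{const}\cdot\sum_\Gamma\mathbb E_{\Gamma,h}\Big[W_O(J)\prod_p\vartheta(\sigma_p)\Big].$$
2. For a proper box $B$, the law of $\sigma$ on the plaquettes touching $B$ depends only on $\Gamma-h$ on the edges touching $B$.

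*Proof.* Every current $J\equiv\Gamma$ with $\delta J=q$ can be written as $h+\delta(\sigma^0+m^1)$ with $m^1$ integer. Its weight on the right is
$$\int d\xi\sum_{\delta m=0}\ \prod_p\mathsf g\big((\sigma^0+m^1+m+\delta\xi)_p\big).$$
The image of the product of counting measure and $d\xi$ under $(m,\xi)\mapsto m+\delta\xi$ is a locally finite measure on $\ker\delta$. It is invariant under translation by every $\delta\xi'$, so it is a multiple of Lebesgue measure. The Gaussian integral over $\{\delta\sigma=J-h\}$ is a constant times $e^{-\gamma\|J-h\|_*^2/2}$. This proves 1.

For 2, suppose two choices of $\Gamma-h$ agree on the edges touching $B$. By Lemma 6, the corresponding forms $\sigma^0$ differ, modulo 1, by some $\delta\xi'$ on the plaquettes touching $B$. ∎

We enlarge the probability space by an independent copy of $\tilde A$ and by jump processes $\omega_e$ on the junctions, which are independent given $\sigma$. Let $I_j$ denote the modified Bessel function.

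- If $J_e\in\mathbb Z$, then $\omega_e$ consists of two Poisson processes of rate $M$ on $[0,1]$, one for each direction, conditioned on net current $J_e$. Put $\iota_e=I_{J_e}(2M)/I_0(2M)$.
- If $J_e\notin\mathbb Z$, put $\omega_e=\emptyset$ and $\iota_e=1$.

Let $\mathcal N_e$ count the jumps in $\omega_e$, and let $\mathcal N_Q$ be its sum over the junctions touching $Q$. With constants depending only on $D$,
$$\mathbb E\,e^{c\gamma J_e^2}\le C,\qquad 0\le1-\iota_e\le\frac{CJ_e^2}{M},\qquad\mathbb E[x^{\mathcal N_e}\mid J]\le x^{|J_e|}e^{2Mx}\quad(x\ge1). \tag{8}$$
The first bound follows from $\mathbb E e^{\gamma\sigma_p^2/4}\le C$. The second follows from $I_j(2M)=\frac1{2\pi}\int_{-\pi}^\pi\cos(j\theta)e^{2M\cos\theta}d\theta$. For the third, the conditional expectation is $I_{J_e}(2Mx)/I_{J_e}(2M)$, and the power series gives the bound.

Call a random variable *local to $X$* if it is a function of the $\sigma_p,J_e,\omega_e$ on faces touching $X$ and of $\tilde A$ on the plaquettes touching $X$. By construction, variables local to sets at mutual distance at least two are independent. Splitting the cells into $2^D$ parity classes and using Hölder's inequality gives
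$$\Big\|\prod_QF_Q\Big\|_{L^2}\le\prod_Q\|F_Q\|_{L^{2^{D+1}}}\qquad\text{if each $F_Q$ is local to }Q. \tag{9}$$

## 6. The polymer expansion

### 6.1 Expansion

Conjugate by $\mathcal U(a)$ inside the trace in $\mathcal T_O(a)$. Expand in the $R_Q$ by the Dyson series, and expand the observable in $r_u^\dagger$ and $r_v$. For each term, let $Y$ be the set of cells whose $R_Q$ or $r_x$ occurs, and put $X_1=Y^+$. Then expand in the junction terms that are not inside $X_1$.

All operators involved are even. So the trace factorizes over the components $\Omega$ of $X_1$ and the cells $Q$ outside $X_1$. We name the factors as follows.

- For a cell $Q$, evolve over the time interval $[0,1]$ with $H_Q=\lambda H_Q^0(2a)+s^2U_Q$. Insert $\hat b_x^\dagger$ or $\hat b_x$ at each jump into or out of $Q$. Insert $2b_u^\dagger$ or $2b_v$ at time $0$ if $Q$ contains $u$ or $v$. Take the trace, and let $T_Q$ be its Fourier coefficient at $2J$ in the variables $a_e$ inside $Q$.
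- For a connected set $\Omega$, define $T_\Omega$ in the same way. Include the junction terms inside $\Omega$ in the evolution, and sum over all the $R$ and $r$ terms with $Y^+=\Omega$.

Let $\nu$ be the number of non-tree edges in a cell, and put
$$T_*=N\,(2\pi\sqrt\lambda)^{-\nu}\int_{\mathbb R^\nu}e^{-\|\phi^T\|^2}d\phi .$$
Let $\mathcal V_Q$ consist of the terms of $\mathcal V$ owned by $Q$. Define
$$\chi_Q=e^{-\int_0^1\mathcal V_Q(\tilde A)dt}\prod_{p\text{ owned by }Q}\vartheta(\sigma_p),\qquad f_Q=\chi_Q\,\frac{T_Q}{T_*}\prod_e\iota_e,$$
$$f_\Omega^*=\frac{T_\Omega}{T_*^{|\Omega|}\,I_0(2M)^{j(\Omega)}}\prod_{Q\subset\Omega}\chi_Q\prod_e\iota_e .$$
Here $j(\Omega)$ counts the junctions inside $\Omega$. The products of $\iota_e$ run over the junctions that are owned by $Q$ (respectively $\Omega$) and leave it. If an edge touching $Q$ has non-integer current, set $f_Q=1$ instead.

An edge not inside $X_1$ can carry only integer current. On such a junction, the total Dyson weight of the jump configurations with net current $J_e$ is $I_{J_e}(2M)$. Lemma 7 therefore gives
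$$\Xi_O(h)=\text{const}\cdot\sum_{X_1}\ \sum_{\Gamma\text{ inside }X_1}\mathbb E_{\Gamma,h}\Big[\prod_\Omega f_\Omega^*\prod_{Q\not\subset X_1}f_Q\Big].$$
The constant is independent of $O$ and $h$. Writing $f_Q=1+(f_Q-1)$, we get $\Xi_O(h)=\text{const}\cdot\sum_Xz_O(X;h)$, where
$$z_O(X;h)=\sum_{X_1\subset X}\ \sum_{\Gamma\text{ inside }X_1}\mathbb E_{\Gamma,h}\Big[\prod_\Omega f_\Omega^*\prod_{Q\subset X\setminus X_1}(f_Q-1)\Big]. \tag{10}$$

### 6.2 Smallness

**Lemma 8.** Let $\epsilon>0$. Choose, in this order, $\gamma$ small, $\lambda$ large, $\epsilon'$ small and $g_{\rm e}$ large. Only the last choice depends on $\alpha$. Then, uniformly in $\Lambda,O,\Gamma,h$,
$$\|f_Q-1\|_{L^{2^{D+1}}}\le\epsilon,\qquad\Big\|\prod_\Omega f_\Omega^*\Big\|_{L^2}\le(2^{-DM}\epsilon)^{|X_1|}.$$
The bounds persist if the arguments of $\vartheta$ in $\chi_Q$ are given imaginary parts of modulus at most one.

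*Proof. The limit $\lambda\to\infty$.* Assume the currents on edges touching $Q$ are integers, since otherwise $f_Q=1$. Write $T_Q$ as a Fourier integral over $\phi=2a$. Because $\delta J=q$, the integrand is invariant under gauge transformations in $Q$. So we may set $\phi=0$ on the tree.

Rescale the remaining $\nu$ variables by $\lambda^{-1/2}$. Lemma 4(3) gives a Gaussian majorant, and hence $|T_Q/T_*|\le C_\ell2^{\mathcal N_Q}$. The insertion times are almost surely distinct. By Lemma 4(1) and (2), $T_Q/T_*$ tends to $N^{-1}$ times the trace of a product of shifts. That trace counts the initial pair numbers for which the pair number stays in $[n_-,n_+]$. Thus
$$T_Q/T_*\longrightarrow(1-\mathrm{osc}/N)_+, \tag{11}$$
where osc is the maximum minus the minimum of the cumulative number of pairs inserted in $Q$.

The convergence is uniform in $s^2U_Q\ge0$, because $U_Q$ is supported where $H_Q^0=1$. By (8) and dominated convergence, (11) holds in $L^{2^{D+1}}$ for each fixed value of the currents touching $Q$. These currents have uniform Gaussian tails, so (11) holds in $L^{2^{D+1}}$ uniformly in $\Gamma$ and $h$. It is also uniform in $Q$, $\Lambda$ and $O$, since there are only finitely many types of cell.

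*The limit is close to one.* Condition on the number of jumps of each kind. The jump times are then independent and uniform. So the signs of the jumps into and out of $Q$ form a uniformly random arrangement, with total $0$ or $\pm1$. By the reflection principle, the conditional mean of osc is at most $C(1+\sqrt{\mathcal N_Q})$.

By (8) and Jensen's inequality, $\mathbb E\mathcal N_Q\le C\ell^{D-1}M$. Since $N\ge M/2$ and $\gamma^{-1}\le\ell^{1/2}$,
$$\mathbb E\,\frac{\mathrm{osc}}N\le C\ell^{-1/2},\qquad\mathbb E\sum_e(1-\iota_e)\le\frac{C\ell^{D-1}}{\gamma M}\le C\ell^{-1/2}.$$
By (7), the product of the factors $\vartheta$ in $\chi_Q$ is $1+O(Me^{-2\pi^2/\gamma})$.

So $(1-\mathrm{osc}/N)_+\prod\iota_e\prod\vartheta$ is bounded by 2 and tends to 1 in mean as $\gamma\to0$. It therefore tends to 1 in $L^{2^{D+1}}$. The remaining factor $e^{-\int\mathcal V_Q(\tilde A)}$ lies in $[0,1]$ and tends to 1 in probability as $g_{\rm e}\to\infty$. This proves the first bound.

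*The second bound.* We have $H_Q\ge0$, and the junction terms are bounded in terms of $\ell$. Estimating each Dyson term by operator norms gives
$$\prod_\Omega|f_\Omega^*|\le C_1^{|X_1|}\prod_{Q\subset X_1}2^{\mathcal N_Q}\sum_{Y:\,Y^+=X_1}\ \prod_{Q\subset Y}\epsilon_Q,$$
where
$$\epsilon_Q=(1+\epsilon')\exp\Big(\epsilon'+4s\sum_{e\text{ owned by }Q}\int_0^1\min(2,|\tilde A_e|)\,dt\Big)-1 .$$
The constant $C_1$ depends on $\ell$ and $\lambda$, but not on $\epsilon'$, $s$ or $U_Q$.

The $\epsilon_Q$ are independent of each other and of the jumps. For small $\epsilon'$ and then large $g_{\rm e}$, we have $\|\epsilon_Q\|_{L^2}\le4\epsilon'$. Also $|Y|\ge|X_1|/(2r_0+1)^D$. By (8) and (9), the required norm is at most
$$\big(C_2\,(4\epsilon')^{1/(2r_0+1)^D}\big)^{|X_1|},$$
with $C_2=C_2(\ell,\lambda)$. Take $\epsilon'$ small. ∎

There are at most $2^{DM|X_1|}$ loop configurations inside $X_1$. So (10), Cauchy–Schwarz, (9) and Lemma 8 give
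$$|z_O(X;h)|\le(2\epsilon)^{|X|}. \tag{12}$$

### 6.3 Factorization

The weights (10) need not factorize over the components of $X$, because an electron loop in one component can encircle another. The following definition accounts for this.

The *hull* $\hat X$ of a set of cells is its bounding box if that box is proper, and $\Lambda$ otherwise. Two connected sets *interfere* if they are at distance at most one, or if each meets the hull of the other. A *polymer* is a nonempty set whose components form a connected graph under interference. Two polymers are *compatible* if no component of one interferes with a component of the other. Every set $X$ is uniquely a union of compatible polymers.

**Lemma 9.** $z_O(X;h)$ is the product of the weights of the polymers of $X$.

*Proof.* Let $X^i$ be the components of $X$. A loop configuration inside $X$ is a sum of loop configurations $\Gamma^i$ inside the $X^i$. The integrand of (10) is a product of variables local to the $X^i$, and these are independent under $\mathbb P_{\Gamma,h}$. It remains to show that the law of the $i$-th variable does not depend on $\Gamma^j$ when $X^i$ and $X^j$ do not interfere.

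If $X^j$ misses $\hat X^i$, then $\hat X^i$ is proper and Lemma 7(2) applies. If $X^i$ misses $\hat X^j$, write $\Gamma^j\equiv\delta\sigma^j$ with $\sigma^j$ supported inside the box $\hat X^j$. Subtracting $\sigma^j$ from $\sigma^0$ changes nothing on the plaquettes touching $X^i$. ∎

### 6.4 Dependence on the source

**Lemma 10.** The weight $z_1(X;-\delta\tau)$ depends only on the $\tau_p$ with $p$ touching $X$. It extends analytically to complex 2-forms with $\|\tau\|_\infty<1/M$, and there it is bounded by $(2e^{2D^2}\epsilon)^{|X|}$. For real $\tau$, replacing $\tau$ by $-\tau$ conjugates it.

*Proof.* For $h=-\delta\tau$ choose $\sigma^0=\sigma^\Gamma+\tau$, where $\delta\sigma^\Gamma\equiv\Gamma$. Then $J=\delta(\sigma^\Gamma+m)$ does not involve $\tau$. So $\tau$ enters (10) only through the factors $\vartheta(\sigma_p)$ and the probabilities $\mathsf g(\sigma_p)/\vartheta(\sigma_p)$, for $p$ touching $X$. These are analytic, and the Gaussian sums converge locally uniformly.

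We have $|\mathsf g(t+iy)|=e^{\gamma y^2/2}\mathsf g(t)$. With (7), this shows that each complex probability has modulus at most $1+1/M$ times its value at $\operatorname{Re}\tau$. At most $2D^2M|X|$ plaquettes touch $X$. The proof of (12) now gives the bound.

The operators $H_Q$, $R_Q$ and the junction terms are self-adjoint. Complex conjugation of $T_Q$ or $T_\Omega$ therefore reverses time, reverses every jump, and replaces $J$ by $-J$. Together with $\sigma\mapsto-\sigma$, this maps $\mathbb P_{\Gamma,h}$ to $\mathbb P_{\Gamma,-h}$, because $-\Gamma=\Gamma$. The other factors are real and unchanged. ∎

## 7. Proof of Theorem 3

We use the Kotecký–Preiss theorem [KP] in the following form. Write $X'\not\sim X$ for incompatibility, and suppose that for every polymer $X$
$$\sum_{X'\not\sim X}|z(X')|\,e^{2|X'|}\le|X|. \tag{13}$$
Then the polymer partition function is nonzero. Its logarithm is a sum of terms $\varphi(\mathcal C)$ over clusters, that is, sets of polymers connected under incompatibility. Each $\varphi(\mathcal C)$ is an analytic function, with real Taylor coefficients, of the weights in $\mathcal C$. Moreover
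$$\sum_{\mathcal C\not\sim X}|\varphi(\mathcal C)|\,e^{\|\mathcal C\|}\le|X|,\qquad\|\mathcal C\|=\sum_{X'\in\mathcal C}|X'| .$$

**Verification of (13).** If a connected set $Y'$ of size $n$ interferes with $Y$, then it lies within distance $n$ of a cell of $Y$. There are at most $|Y|C^n$ such sets, with $C=C(D)$. Choose $\bar z>0$ with $\sum_{n\ge1}(Ce\bar z)^n\le1$.

Consider trees of connected sets, rooted at $Y$, in which neighbours interfere. Give each set $Y'$ the weight $\bar z^{|Y'|}$. By induction on the depth, the total weight of these trees is at most
$$\bar z^{|Y|}\exp\Big(\sum_{Y'\text{ interfering with }Y}(e\bar z)^{|Y'|}\Big)\le(e\bar z)^{|Y|}.$$
Hence $\sum_{X'\not\sim X}\bar z^{|X'|}\le|X|$.

Fix $\epsilon=\epsilon(D)$ by $2e^{2D^2+2}\epsilon=\bar z$, and choose the parameters as in Lemma 8. This fixes the model, through Lemma 5. Condition (13) now holds for the weights in (12) and for those in Lemma 10.

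**Grouping the clusters.** Let $n(B)$ be the longest side of $B$, counted in cells. A cluster with hull $B$ has $\|\mathcal C\|\ge n(B)$. Indeed, either one of its components already spans $\Lambda$ in some direction, or its projection on each axis is an interval.

Let $\Psi_B^O(h)$ be the sum of $\varphi(\mathcal C)$ over the clusters with hull $B$. All these clusters are incompatible with the polymer $B$. Therefore
$$\log\Xi_O(h)=\text{const}+\sum_B\Psi_B^O(h),\qquad|\Psi_B^O(h)|\le\Upsilon_B:=|B|\,e^{-n(B)} .$$
The same bound holds for the analytic functions $\tau\mapsto\Psi_B^1(-\delta\tau)$ on $\|\tau\|_\infty<1/M$. At most $n^{2D}$ hulls with $n(B)=n$ contain a given cell.

**Part (a).** Let $O=4b_u^\dagger b_v$. We compare $\Psi_B^O(h_0)$ with $\Psi_B^1(0)$. The hulls containing $u$ or $v$ contribute at most $C(D)$ in total.

Any other hull $B$ is a proper box on which $\delta h_0=0$. Lemma 6 gives a real form $\tau^B$ with $-\delta\tau^B=h_0$ on the edges touching $B$. By Cauchy–Schwarz,
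$$\|\tau^B\|_\infty^2\le CM|B|\sum_{e\text{ touching }B}h_{0,e}^2 .$$
Put $x=M\|\tau^B\|_\infty$, and suppose first that $x\le\frac12$. For $X\subset B$, the integrand of (10) does not involve $O$. Lemma 7(2) then gives
$$\Psi_B^O(h_0)=\Psi_B^1(-\delta\tau^B).$$
The function $t\mapsto\Psi_B^1(-t\,\delta\tau^B)$ is analytic and bounded by $\Upsilon_B$ for $|t|<1/x$. By Lemma 10, its real part is even for real $t$, so its linear coefficient is purely imaginary. Cauchy's estimates give
$$\big|\operatorname{Re}\big(\Psi_B^O(h_0)-\Psi_B^1(0)\big)\big|\le8x^2\,\Upsilon_B .$$
If $x>\frac12$, the same inequality follows from the trivial bound $2\Upsilon_B$.

Summing over $B$ gives
$$\Big|\log\Big|\frac{\Xi_O(h_0)}{\Xi_1(0)}\Big|\,\Big|\le C+CM^3\|h_0\|^2 .$$
By (5), the right side is bounded uniformly in $\Lambda$, $u$, $v$ and $\alpha$. Since $\langle O\rangle_\Lambda=4G_\Lambda(u,v)$, equation (4) proves (a).

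**Part (b).** By (3), $\Xi_1(-\delta\tau)$ is proportional to $Z_1(2\delta\tau)$. This is the generating function of the time-averaged flux $da$, with source $2i\tau$. So the truncated Duhamel correlation equals
$$-\tfrac14\,\partial_{\tau_p}\partial_{\tau_{p'}}\log\Xi_1(-\delta\tau)\Big|_{\tau=0}.$$
By Lemma 10, only hulls touched by both $p$ and $p'$ contribute. By Cauchy's estimates, each contributes at most $CM^2\Upsilon_B$. With distance measured in the sup norm of $\mathbb Z^D$, the sum is at most $CM^2e^{-\operatorname{dist}(p,p')/(2\ell)}$. ∎
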